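\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\TT{{\mathbb T}}
\def\MM{{\mathbb M}}
\def\la{\langle}
\def\ra{\rangle}
\def\a{\alpha}
\def\g{\gamma}
\def\o{\omega}
\def\Tr{\mathrm{Tr}}
\def\Alt{\mathrm{Alt}}
\def\Sym{\mathrm{Sym}}
\def\ts{\tilde s}

\newtheorem{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\Large \bf The $5A$ node and the third homology of the Harada--Norton group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the third integral homology group of the Harada--Norton sporadic group $HN$ is cyclic of order $4$, and that $H^4(HN,\ZZ)$ is generated by the restriction of the moonshine anomaly. This settles an entry left open in the table of Johnson-Freyd and Treumann. The group $HN$ is the centralizer in the Monster of a pair of involutions at the $5A$ node of McKay's diagram. Each $2B$ involution of $HN$ starts a moonshine path, in the sense of Griess and Lam, which ends in a ``half Weyl group'' of type $A_4+A_4$. Most of our work is to compare what the centralizers of different $2B$ involutions say about one cohomology class.
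\end{abstract}

\tableofcontents

\section{Introduction}

For a finite group $X$, the Pontryagin dual of $H_3(X,\ZZ)$ is
$$H^4(X,\ZZ)\cong H^3(X,U(1)).$$
This group contains the anomalies of actions of $X$ on holomorphic conformal field theories. The action of the Monster $\MM$ on the Moonshine VOA $V^\natural$ has an anomaly $\o^\natural$, and Johnson-Freyd \cite{JF} showed that its order is $24$.

Johnson-Freyd and Treumann \cite{JFT} computed $H_3$ for most of the sporadic simple groups. Their table has a question mark for $HN$, and we know of no later determination. In this article we compute $H_3(HN,\ZZ)$.

We first recall where $HN$ sits in the Monster. McKay matched the nine classes of pairs $(x,y)$ of $2A$ involutions with the nodes of the extended $E_8$-diagram, each node being named by the class of $xy$. Glauberman and Norton \cite{GN} adjoined a $2B$ involution $z$ commuting with $x$ and $y$. They observed that $C_\MM(x,y,z)$, modulo its largest normal $2$-subgroup, resembles half of the Weyl group of the diagram with that node removed. At the $5A$ node the diagram is $A_4+A_4$, and
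$$C_\MM(x,y)\cong HN,\qquad C_\MM(x,y,z)\cong 2^{1+8}_+.(A_5\wr 2).$$

The moonshine paths of Griess and Lam \cite{GL36,GL5} explain such quotients. They use $z$ to carry a problem about the Monster to the Leech lattice, where the quotient acts on a sublattice and its reduction mod $2$. The result may depend on the choice of $z$. For instance, \cite{GL36} finds two orbits of triples $(x,y,z)$ at the $6A$ node, with different quotients.

\subsection{About the proof}

Our argument also involves several choices of $z$. A class in $H^4(HN,\ZZ)$ has just one restriction to a given subgroup. Therefore all $2B$ involutions which centralize that subgroup must give the same answer for the restriction.

Fix $z$, and write $C=C_{HN}(z)=Q.G$ with $Q=2^{1+8}_+$ and $G=A_5\wr 2$. The index of $C$ is odd, so the $2$-part of $H^4(HN,\ZZ)$ embeds in $H^4(C,\ZZ)$. We bound the latter by working with $Q/\la z\ra$, which is the space of $2\times2$ matrices over $\FF_4$. Three fusion arguments then remove all classes except four.
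\begin{enumerate}
\item An involution which maps outside $A_5\times A_5$ is conjugate to an involution of $Q$ (Lemmas \ref{inflated} and \ref{leading}).
\item A certain normal subgroup of order $8$ in a $2$-local subgroup gives seven choices of $z$, and we average over them (Lemma \ref{inflated}).
\item We sum over all $2B$ involutions centralizing a four-group of $2A$ involutions. This forces a differential to be nonzero (Lemma \ref{schur}).
\end{enumerate}

The general plan follows \cite[Section 2.2]{JFT}: bound the cohomology of a local subgroup by its Lyndon--Hochschild--Serre (LHS) spectral sequence, and then use fusion. The use of $\o^\natural$ for lower bounds is also taken from there. Section 8 of \cite{JFT} lists partial results on $HN$. We do not use them, and we treat every prime afresh. A reader comparing the two should note that we find no $3$-torsion; see Proposition \ref{three} and Remark \ref{check3}. Given the published subgroup structure of $HN$, all calculations are done by hand.

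\subsection{Statements of main results}

\begin{mthm}[Theorem \ref{main}]
$H_3(HN,\ZZ)\cong\ZZ/4$.
\end{mthm}

\begin{mthm}[Theorem \ref{main}]
Let $x,y\in 2A$ with $xy\in 5A$, and identify $HN$ with $C_\MM(x,y)$. Then $H^4(HN,\ZZ)$ is generated by the restriction of $\o^\natural$. It restricts injectively to a cyclic subgroup of order $8$, and it restricts to zero on every elementary abelian subgroup.
\end{mthm}

\begin{mthm}[Corollary \ref{aut}]
$H_3(Aut(HN),\ZZ)\cong \ZZ/4\oplus\ZZ/2$.
\end{mthm}

Anomalies add under tensor products. So every class in $H^4(HN,\ZZ)$ is the anomaly of $HN$ on some $(V^\natural)^{\otimes k}$, and this anomaly vanishes exactly when $4$ divides $k$.

\begin{center}
{\bf \large Notation and Terminology}

\medskip
\begin{tabular}{|c|l|c|}
\hline
{\bf Notation}&{\bf Explanation}&{\bf See}\\ \hline\hline
$H^n(X)$ & $H^n(X,\TT)$, where $\TT=U(1)$ & \ref{coh}\\ \hline
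$\a(u)$ & restriction of $\a$ to $\la u\ra$, for an involution $u$ & \ref{coh}\\ \hline
$\Alt(D)$ & alternating bilinear forms on $D$ & \ref{elem}\\ \hline
$C$, $Q$ & $C_{HN}(z)$ and $O_2(C)$ & \ref{path}\\ \hline
$E$, $G$, $p$ & $Q/\la z\ra$, $C/Q$, and the map $C\to G$ & \ref{path}\\ \hline
$G_0$, $s$ & base group $A\times B$ of $G$, and a swap of its factors & \ref{path}\\ \hline
$q,q'$; $b,b'$ & quadratic forms on $E$; their polar forms & \ref{forms}\\ \hline
$V$ & $H^2(Q)=\Alt(E)/\la b\ra$ & \ref{forms}\\ \hline
$\ts$, $U$ & an involution over $s$, and a subgroup it centralizes & \ref{outer}\\ \hline
$\g,\sigma$ & generators of $H^3(G)_{(2)}$ & \ref{HG}\\ \hline
\end{tabular}
\end{center}

\section{Preliminary}

\subsection{Cohomology in low degrees}

For background, see \cite{Br}.

\begin{nota}\label{coh}
For a finite group $X$ and $n\ge1$, write $H^n(X)$ for $H^n(X,\TT)\cong H^{n+1}(X,\ZZ)$, with additive notation. A subscript $(r)$ denotes the $r$-primary part. If $\a\in H^3(X)$ and $u$ is an involution, $\a(u)\in\FF_2$ is the restriction of $\a$ to $\la u\ra$. It depends only on the conjugacy class of $u$.
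\end{nota}

Restriction to a subgroup of index prime to $r$ is injective on $r$-primary parts. We also use the next two standard lemmas.

\begin{lem}\label{elem}
Let $D$ be an elementary abelian $2$-group. Commutators identify $H^2(D)$ with $\Alt(D)$. The map $\a\mapsto(u\mapsto\a(u))$ identifies $H^3(D)$ with the polynomial functions $D\to\FF_2$ of degree at most $3$ which vanish at $0$. Such a function has sum zero over every $4$-dimensional subspace.
\end{lem}

\begin{proof}
For $n\geq 1$ we have $H^n(D)=\Sym^n(D^*)/Sq^1\Sym^{n-1}(D^*)$. For $n=2$ the denominator consists of the squares. For $n=3$ it is spanned by the cubics $l^2m+lm^2$ with $l,m\in D^*$, and these span the cubic forms which vanish as functions.
\end{proof}

\begin{lem}\label{central}
Let $X$ be a central extension of an elementary abelian $2$-group $D$ by a group $\la z\ra$ of order $2$, with squaring form $q$ and commutator form $b$.
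\begin{enumerate}
\item The kernel of inflation $H^3(D)\to H^3(X)$ consists of the functions $lq$ with $l\in D^*$.
\item To each $\a\in H^3(X)$ with $\a(z)=0$ there is attached a quadratic form $y(\a)$ on $D$. The map $y$ is additive, and natural for automorphisms fixing $z$ and for restriction to subgroups containing $z$. We have $y(\a)=0$ if and only if $\a$ is inflated from $D$.
\item If $X\cong 2^{1+8}_+$, then $H^1(X)=D^*$ and $H^2(X)=\Alt(D)/\la b\ra$.
\end{enumerate}
\end{lem}

\begin{proof}
The groups $H^j(\la z\ra,\TT)$ for $j=0,1,2,3$ are $\TT,\FF_2,0,\FF_2$. In the LHS spectral sequence, $d_2$ on the row $j=1$ is multiplication by $q$. The form $y(\a)$ is the component of $\a$ in $E_\infty^{2,1}\le H^2(D,\FF_2)$. For (3), the map $l\mapsto lq$ is injective because the nonsingular vectors span $D$.
\end{proof}

\subsection{The Harada--Norton group}

We take the following facts from \cite{Atlas,Ha,NW}. In this subsection and in Sections \ref{odd} and \ref{two}, class names refer to $HN$.

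\begin{thm}\label{facts}
The group $HN$ has order $2^{14}3^65^6\,7\cdot11\cdot19$ and trivial Schur multiplier.
\begin{enumerate}
\item There are two classes of elements of each of the orders $2,3,19$, and one class of each of the orders $7,11$. The centralizers of $3A$ and $3B$ elements are $3\times A_9$ and $3^{1+4}{:}SL_2(5)$. The centralizer of an element of order $4$ has order at most $15360$.
\item The centralizer of $z\in 2B$ has shape $2^{1+8}_+.(A_5\wr2)$. Its subgroup $2^{1+8}_+$ contains exactly $120$ elements of class $2A$.
\item A four-group whose involutions all lie in $2A$ has centralizer $2^2\times A_8$.
\item There is a subgroup $N$ of shape $2^3.2^2.2^6.(3\times L_3(2))$, in which $2^3$, $2^2$ and $2^6$ are chief factors. The involutions of the normal subgroup $2^3$ lie in $2B$.
\item There are subgroups $3^4{:}\Omega_4^+(3)$, with the natural action, and $5^{1+4}_+{:}J$. Here $J=2^{1+4}_-.(5{:}4)$ acts faithfully on $5^4$, and $5{:}4$ is the Frobenius group of order $20$.
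\end{enumerate}
\end{thm}

\begin{nota}\label{path}
Fix $z\in 2B$. Set $C:=C_{HN}(z)$, $Q:=O_2(C)$, $E:=Q/\la z\ra$ and $G:=C/Q$. Let $p:C\to G$ be the quotient map. Let $G_0=A\times B$ be the base group of $G\cong A_5\wr2$, and let $s$ be an involution interchanging $A$ and $B$. Let $q$ be the squaring form on $E$. A bar denotes the field automorphism of $\FF_4$, and $\Tr$ is the trace from $\FF_4$ to $\FF_2$.
\end{nota}

\begin{lem}\label{model}
We may identify $A$ and $B$ with $SL_2(4)$, and $E$ with the $2\times2$ matrices over $\FF_4$, so that
$$(g,h)X=gX\bar h^{T},\qquad sX=\bar X^T,\qquad q(X)=\Tr(\det X).$$
The orbits of $G$ on nonzero matrices are as follows.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
condition & length & preimages in $Q$\\ \hline
rank $1$ & $75$ & class $2B$\\
$\det X=1$ & $60$ & class $2A$\\
$\det X\notin\FF_2$ & $120$ & order $4$\\ \hline
\end{tabular}
\end{center}
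\end{lem}

\begin{proof}
Let $w\in C$ have order $3$, with $p(w)$ in $A$ or in $B$. Then $C_C(w)/C_Q(w)\cong3\times A_5$. No involution of $A_9$ has a centralizer with quotient $A_5$, so $w\in3B$. A Sylow $2$-subgroup of $C_{HN}(w)$ then has order $8$, whence $C_Q(w)=\la z\ra$. Thus $w$ fixes no nonzero vector of $E$.

The natural $SL_2(4)$-module is the only irreducible $\FF_2A_5$-module with this property. By dimension, $E$ is the tensor product over $\FF_4$ of natural modules for $A$ and $B$. The $G_0$-invariant quadratic forms on it are the forms $\Tr(c\det)$ with $c\in\FF_4$.

Suppose that $s$ is $\FF_4$-linear. Since $s$ preserves $q$, it preserves $\det$, and the nonsingular vectors form two orbits of length $60$. An element of order $4$ in $Q$ then has a centralizer of order $|C|/120=30720$, contrary to Theorem \ref{facts}(1). So $s$ is semilinear, and it has the stated form in suitable bases. The only nonzero $s$-invariant form $\Tr(c\det)$ has $c=1$.

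The noncentral involutions of $Q$ form $C$-classes of sizes $150$ and $120$. Theorem \ref{facts}(2) identifies them.
\end{proof}

\begin{nota}\label{forms}
Fix $j\in\FF_4\setminus\FF_2$ and set $q'(X):=\Tr(j\det X)$. Let $b$ and $b'$ be the polar forms of $q$ and $q'$. Note that $q'(X)=\det X$ whenever $\det X\in\FF_2$. Set $V:=H^2(Q)=\Alt(E)/\la b\ra$. Since $\Alt(E)^{G_0}=\la b,b'\ra$ and $G_0$ is perfect, we have
$$V^G=V^{G_0}=\{0,b'\}.$$
\end{nota}

\begin{lem}\label{outer}
There is an involution $\ts\in C$ with $p(\ts)=s$. Let $U\le Q$ be the preimage of the space of Hermitian matrices. Then $\la\ts\ra U$ is elementary abelian of order $2^6$, and $b'$ is nonzero on $U$.
\end{lem}

\begin{proof}
Take $d\in C$ of order $3$ with $p(d)=(g,g)$ and $g\in SL_2(2)$. Then $|C_Q(d)|=2^5$. Also $C_G(p(d))$ has order $18$ and contains $s$. So a Sylow $2$-subgroup $S$ of $C_C(d)$ has order $2^6$, and $p(S)\not\le G_0$.

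By Theorem \ref{facts}(1), $S$ is isomorphic to a Sylow $2$-subgroup of $A_9$, hence of $A_8\cong L_4(2)$. It is therefore generated by involutions, and one of them maps outside $G_0$. All involutions of $G\setminus G_0$ are conjugate to $s$. This gives $\ts$.

A Hermitian matrix has determinant in $\FF_2$, so $U$ is elementary abelian. Every Hermitian matrix has the form $X+sX$. Hence $U$ is generated by $z$ and elements $u^{-1}u^{\ts}$ with $u\in Q$. These are inverted, and so centralized, by $\ts$. Finally, the matrices
\begin{equation}\label{pair}
X_1=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad X_2=\begin{pmatrix}0&1\\1&1\end{pmatrix},\qquad X_1+X_2
\end{equation}
are Hermitian of determinant $1$, so $b'(X_1,X_2)=1$.
\end{proof}

\section{Odd primes}\label{odd}

In this section we use integral coefficients.

\begin{prop}\label{large}
$H^4(HN,\ZZ)_{(r)}=0$ for every prime $r\ge5$.
\end{prop}

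\begin{proof}
Let $r\in\{7,11,19\}$. A Sylow $r$-subgroup $\la g\ra$ has order $r$. By Theorem \ref{facts}(1), $g$ is conjugate to some $g^k$ with $k^2\not\equiv1 \pmod r$. This conjugation acts on $H^4(\la g\ra,\ZZ)$ as a scalar other than $1$, so the $r$-part vanishes.

Let $r=5$. The subgroup $5^{1+4}_+{:}J$ contains a Sylow $5$-subgroup. Let $W=5^4$, let $L$ be the line spanned by the commutator form on $W$, and let $\Lambda=\Alt^2(W^*)/L$. By \cite[Lemma 3.3]{JFT},
$$H^2(5^{1+4}_+,\ZZ)=W^*,\qquad H^3(5^{1+4}_+,\ZZ)=\Lambda,$$
and $H^4(5^{1+4}_+,\ZZ)$ has a filtration with factors $\Sym^2(W^*)$ and $\Lambda\otimes L$.

The group $O_2(J)=2^{1+4}_-$ is absolutely irreducible on $W$, so its invariant bilinear forms are the elements of $L$. It therefore has no fixed points on $W^*$, $\Lambda$, $\Sym^2(W^*)$ or $\Lambda\otimes L$. All cohomology of $J$ with these coefficients vanishes. The only remaining LHS term in degree $4$ is $H^4(J,\ZZ)_{(5)}=H^4(5{:}4,\ZZ)_{(5)}=0$.
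\end{proof}

\begin{prop}\label{three}
$H^4(HN,\ZZ)_{(3)}=0$.
\end{prop}

\begin{proof}
The subgroup $W{:}\Omega$, with $W=3^4$ and $\Omega=\Omega_4^+(3)$, contains a Sylow $3$-subgroup. By \cite[Lemma 3.1]{JFT}, the groups $H^n(W,\ZZ)$ for $n=2,3,4$ are
$$W^*,\qquad \Alt^2(W^*),\qquad \Sym^2(W^*)\oplus\Alt^3(W^*).$$
The group $O_2(\Omega)=2^{1+4}_+$ contains $-1$ and is absolutely irreducible on $W$. Its only fixed points on these modules are the multiples of the defining quadratic form $q_W$.

Let $\a\in H^4(HN,\ZZ)_{(3)}$. Then $\a|_W=c\,q_W$ for some $c\in\FF_3$. The stabilizer in $\Omega$ of a nonsingular vector contains $\Omega_3(3)\cong A_4$. The centralizer of a $3B$ element contains no four-group, so every nonsingular vector lies in $3A$. Vectors of norms $1$ and $-1$ are thus conjugate in $HN$. This gives $c=-c$, so $\a|_W=0$.

The group $W$ also meets the center of a Sylow $3$-subgroup, so it meets $3B$. Hence $\a$ vanishes on every subgroup of order $3$ in $HN$.

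The LHS terms $H^1(\Omega,\Alt^2(W^*))$ and $H^2(\Omega,W^*)$ are zero. So $\a|_{W:\Omega}$ is inflated from $\Omega$, and $\a$ is determined by its restriction to a Sylow $3$-subgroup $3^2$ of the complement $\Omega$. The group $H^4(3^2,\ZZ)$ consists of quadratic forms, so it is detected on subgroups of order $3$. Therefore $\a=0$.
\end{proof}

\begin{rem}\label{check3}
Two other facts agree with Proposition \ref{three}. First, the $3$-part of $\o^\natural$ is detected by the Monster class $3C$, and no element of that class commutes with a Monster $5A$ element. Second, consider $A_{12}<HN$. The first Pontryagin class of its permutation representation takes the values $1$ and $2$ on $(123)$ and $(123)(456)$. These elements are conjugate in $HN$, so the $3$-part of that class does not extend.
\end{rem}

\section{The prime $2$}\label{two}

Set $\mathcal A:=H^3(HN)_{(2)}$. It embeds in $H^3(C)$. The LHS spectral sequence for $Q\to C\to G$ has four terms in total degree $3$:
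\begin{equation}\label{terms}
H^3(Q)^G,\qquad H^1(G,V),\qquad H^2(G,E^*),\qquad H^3(G).
\end{equation}
We show that their contributions to $\mathcal A$ have orders at most $2,2,1,1$.

\subsection{Restriction to $Q$}

\begin{prop}\label{onQ}
Every $\a\in H^3(Q)^G$ is zero or is the inflation of the function $q$.
\end{prop}

\begin{proof}
\textbf{Step 1: values on involutions.} Take an elementary abelian subgroup of order $16$ containing $z$. Each element $u\notin\la z\ra$ is conjugate in $Q$ to $uz$. Summing $\a$ over the subgroup gives $\a(z)=0$, by Lemma \ref{elem}.

The $16$ matrices with zero second row have an elementary abelian preimage in $Q$. A complement to $\la z\ra$ in this preimage has $15$ involutions, all conjugate in $C$. So $\a$ vanishes on involutions of rank $1$. Let $c$ be its value on involutions of determinant $1$, and let $\a'$ be the sum of $\a$ and the inflation of $cq'$. Then $\a'$ vanishes on all involutions of $Q$, and $y(\a')=y(\a)$.

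\medskip
\textbf{Step 2: $y(\a)=0$.} Suppose not. The form $y(\a)$ is $G$-invariant, so $y(\a)=q$. Let $E_1\le E$ be a nondegenerate $6$-dimensional subspace of plus type, with preimage $Q_1\cong2^{1+6}_+$.

The faithful irreducible real representation of $Q_1$ has degree $8$. It is the restriction of the spin representation of the simply connected group $Spin(7)$, so it has a spin structure. Let $\lambda\in H^4(Q_1,\ZZ)=H^3(Q_1)$ be its class $p_1/2$. This class is independent of the spin structure \cite[Section 2.3]{JFT}, so it is invariant under $Aut(Q_1)$.

We have $\lambda\equiv w_4 \pmod 2$. So an involution whose $(-1)$-eigenspace has dimension $m$ gives the value $\binom m4$ mod $2$. Thus $\lambda(z)=0$, and $\lambda(u)=1$ for every noncentral involution $u$.

On a cyclic subgroup of order $4$, the representation underlies a complex one with eigenvalues $i,i,-i,-i$. There $\lambda=-c_2$ is the element of order $2$ in $H^4(\ZZ/4,\ZZ)$. Inflation from $\ZZ/2$ to $\ZZ/4$ is zero in this degree, so $\lambda$ is not inflated from $E_1$. Hence $y(\lambda)\ne0$, and invariance gives $y(\lambda)=q|_{E_1}$.

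By Lemma \ref{central}(2), $\a'|_{Q_1}-\lambda$ is the inflation of a function $h$ of degree at most $3$. We have $h(0)=0$, and $h=1$ on all nonzero singular vectors. So $(1+h)(1+q)$ is the characteristic function of $\{0\}$ in $E_1$. That function has degree $6$, while the product has degree at most $5$. This is a contradiction.

\medskip
\textbf{Step 3: the inflated classes.} Now $\a$ is inflated from $E$. By Lemma \ref{central}(1), the functions which inflate to $\a$ form a $G$-stable coset of $E^*q\cong E^*$. Let $w_A\in A$ and $w_B\in B$ have order $3$. Each acts on $E^*$ without nonzero fixed points, so each has a unique fixed point in the coset.

The fixed point $f$ of $w_A$ is fixed by $B$. So it is the fixed point of $w_B$, and it is also fixed by $A$. By uniqueness, $f$ is fixed by $G$.

By Step 1, $f$ vanishes on matrices of rank $1$. After adding $q$ if necessary, $f$ also vanishes on nonsingular vectors. The diagonal matrices form a subspace of dimension $4$ over $\FF_2$, and exactly three of them have determinant $1$. Summing over this subspace shows that $f$ vanishes on the last orbit too.
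\end{proof}

\begin{coro}\label{involutions}
Every $\a\in\mathcal A$ vanishes on every elementary abelian $2$-subgroup of $HN$.
\end{coro}

\begin{proof}
Both classes of involutions meet $Q\setminus\la z\ra$, and $q$ vanishes on the images of involutions. So $\a(u)=0$ for all involutions $u$. Now apply Lemma \ref{elem}.
\end{proof}

\subsection{Classes coming from the half Weyl group}

\begin{nota}\label{HG}
The group $H^3(A)_{(2)}$ has order $2$. Its generator restricts on a Sylow $2$-subgroup to the function $q_0$ which is $1$ on all three involutions. Let $\g\in H^3(G)$ be the transfer of this generator from $G_0$, and let $\sigma$ be the inflation of the generator of $H^3(G/G_0)$. Let $S_0=S_A\times S_B$ be a Sylow $2$-subgroup of $G_0$. By the double coset formula, $\g(s)=0$, and $\g|_{S_0}$ is the quadratic function
$$(u,v)\mapsto q_0(u)+q_0(v).$$
Also $\sigma(s)=1$. By Lemma \ref{wreath}, $\g$ and $\sigma$ form a basis of $H^3(G)_{(2)}\cong(\ZZ/2)^2$.
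\end{nota}

\begin{lem}\label{inflated}
Let $\xi\in H^3(G)_{(2)}$ and $\a\in\mathcal A$, and suppose that $p^*\xi=\a|_C$. Then $\xi=0$. In particular, $p^*$ is injective on $H^3(G)_{(2)}$.
\end{lem}

\begin{proof}
By Corollary \ref{involutions}, $\xi(s)=\a(\ts)=0$. So it suffices to rule out $\xi=\g$. Suppose that $\a|_C=p^*\g$.

\medskip
\textbf{Step 1: the position of $N$.} Take $N$ as in Theorem \ref{facts}(4), with $z$ in its normal subgroup of order $8$. Let $R:=O_2(N)$, of order $2^{11}$, and let $Y$ be the normal subgroup of order $2^5$. Then $R\le C$, and $N\cap C$ has index $7$ in $N$.

So $N\cap C$ has order $2^{14}3^2$. It contains $Q$, and its image in $G$ has order $288$. After conjugation, this image is $A_4\wr2$ with $O_2(A_4\wr 2)=S_0$. The only normal $2$-subgroups of $A_4\wr 2$ are $1$ and $S_0$. Since $|R|>|Q|$, we get $p(R)=S_0$.

If $p(Y)=S_0$, then $Y\cap Q=\la z\ra$ and $[Y,Q]\le\la z\ra$. This is impossible because $G$ is faithful on $E$. Hence $Y\le Q$.

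\medskip
\textbf{Step 2: $\a|_R\ne0$.} Choose $w\in N\cap C$ of order $3$ with $p(w)\in B$, and set $P:=C_{RQ}(w)$. By coprime action, $P$ maps onto $C_{S_0}(w)=S_A$ with kernel $C_Q(w)=\la z\ra$. The group $RQ/R$ is a quotient of $E$, so $w$ has no nontrivial fixed point on it. Therefore $P\le R$.

The class $\a|_P$ is the inflation of $q_0$ from $S_A$. By Lemma \ref{central}(1), each function in the kernel of this inflation is a multiple of a linear form, so it vanishes on some involution of $S_A$. The function $q_0$ does not. So $\a|_P\ne0$.

\medskip
\textbf{Step 3: $\a|_R=0$.} By Step 1 and Notation \ref{HG}, $\a|_R$ is the inflation of a quadratic form $f$ on $R/Y$. Let $\rho\in N$ have order $7$; it permutes the seven conjugates of $z$ in $N$ cyclically. The class $\a|_R$ is fixed by $\rho$ and is killed by $2$. So $\a|_R=7\a|_R$ is the inflation of the $\rho$-invariant quadratic form $\sum_{i=0}^6\rho^if$.

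Now $R/Y$ is an irreducible $6$-dimensional module for $3\times L_3(2)$. It is thus the tensor product of irreducible modules of dimensions $2$ and $3$. The eigenvalues of $\rho$ on it are $\zeta,\zeta^2,\zeta^4$, for some primitive seventh root of unity $\zeta$. No product of two of these, equal or distinct, is $1$. Hence the only $\rho$-invariant quadratic form is $0$, and $\a|_R=0$. This contradicts Step 2.
\end{proof}

\subsection{The two middle terms}

\begin{lem}\label{schur}
The restriction map $H^2(C)\to H^2(Q)$ is zero.
\end{lem}

\begin{proof}
Its image lies in $V^G=\{0,b'\}$. Suppose that $\varphi\in H^2(C)$ restricts to $b'$. Let $F\le U$ be a four-group lying over the plane (\ref{pair}). All involutions of $F$ lie in $2A$, and $\varphi|_F$ is the nonzero element of $H^2(F)\cong\ZZ/2$.

Let $\psi$ be the transfer of $\varphi$ to $HN$. We compute $\psi|_F$ by the double coset formula. Proper subgroups of $F$ are cyclic and have $H^2=0$. So there is one term for each $z'\in2B$ which centralizes $F$, namely the restriction to $F$ of the conjugate of $\varphi$ defined on $C_{HN}(z')$. This term depends only on the class of $z'$ in
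$$C_{HN}(F)\cong F\times A_8.$$
Thus only classes of odd size contribute.

The two classes of involutions in $A_8$ have sizes $105$ and $210$. The group $C_C(F)$ contains $\ts$ and $C_Q(F)$, and $|C_Q(F)|=2^7$. So $z$ centralizes a Sylow $2$-subgroup of $F\times A_8$. As $z\notin F$, the classes of involutions of odd size are those of the elements $f$ and $zf$, with $1\ne f\in F$, and the class of $z$.

The elements $f$ and $zf$ lie over matrices of determinant $1$, so they belong to $2A$. Only the class of $z$ remains, and $\psi|_F=105\,\varphi|_F\ne0$. But $H^2(HN)=0$, because the Schur multiplier is trivial.
\end{proof}

\begin{coro}\label{differential}
In the spectral sequence for $Q\to C\to G$, we have $E_\infty^{2,1}=0$.
\end{coro}

\begin{proof}
By Lemma \ref{schur}, the element $b'\in E_2^{0,2}$ does not survive. By Lemma \ref{inflated}, no nonzero element of $H^3(G)_{(2)}$ is hit by a differential. So $d_2(b')\ne0$ in $H^2(G,E^*)$. This group has order $2$ by Lemma \ref{H2}.
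\end{proof}

Set $\mathcal A_0:=\{\a\in\mathcal A : \a|_Q=0\}$. Each $\a\in\mathcal A_0$ has a leading term
$$\ell(\a)\in E_\infty^{1,2}\le H^1(G,V).$$

\begin{lem}\label{leading}
$|\ell(\mathcal A_0)|\le2$.
\end{lem}

\begin{proof}
The kernel of restriction $H^1(G,V)\to H^1(G_0,V)$ is $H^1(G/G_0,V^{G_0})$. It is generated by the class $\kappa$ of the cocycle which is $0$ on $G_0$ and $b'$ outside $G_0$. The image of restriction has order at most $2$, by Lemma \ref{H1}. So it suffices to show that $\kappa\notin\ell(\mathcal A_0)$.

Let $D:=\la\ts\ra\times U$, as in Lemma \ref{outer}, and compare the spectral sequence of $Q\to C\to G$ with that of $U\to D\to\la s\ra$. If $\a\in\mathcal A_0$, then $\a|_D=0$ by Corollary \ref{involutions}. By naturality, $\ell(\a)$ maps to zero in
$$H^1(\la s\ra,H^2(U))=\mathrm{Hom}(\la s\ra,\Alt(U)).$$
The image of $\kappa$ sends $s$ to $b'|_U$, which is nonzero.
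\end{proof}

\begin{thm}\label{upper}
$|\mathcal A|\le4$.
\end{thm}

\begin{proof}
Proposition \ref{onQ} gives $|\mathcal A:\mathcal A_0|\le2$. Suppose that $\a\in\mathcal A_0$ and $\ell(\a)=0$. By Corollary \ref{differential}, $\a|_C$ is inflated from $G$, and we may take the class on $G$ to be $2$-primary. Then $\a=0$ by Lemma \ref{inflated}. So $\ell$ is injective, and $|\mathcal A_0|\le2$ by Lemma \ref{leading}.
\end{proof}

\section{The moonshine anomaly}

In this section, class names refer to $\MM$. We need one property of the class $\o^\natural\in H^3(\MM)$. It is recalled in \cite[Section 2.1]{JF}, following \cite[Section 3.3]{GPRV}.

\begin{thm}\label{anomaly}
Let $g\in\MM$ have order $n$, and let $T_g$ be its McKay--Thompson series. The matrix $\left(\begin{smallmatrix}1&0\\ n&1\end{smallmatrix}\right)$ multiplies $T_g$ by a root of unity. Up to inversion, this root of unity is the value of $\o^\natural$ on the standard generator of $H_3(\la g\ra,\ZZ)$.
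\end{thm}

If $g$ has Conway--Norton symbol $n|h+$, this multiplier has order $h$ \cite{CN}.

\begin{thm}\label{main}
The group $H^3(HN)$ is cyclic of order $4$, generated by the restriction of $\o^\natural$. Hence $H_3(HN,\ZZ)\cong\ZZ/4$. Restriction to a suitable cyclic subgroup of order $8$ is injective, and restriction to any elementary abelian subgroup is zero.
\end{thm}

\begin{proof}
By Propositions \ref{large} and \ref{three} and Theorem \ref{upper}, the order of $H^3(HN)$ divides $4$.

The Monster has an element $m$ with symbol $40|4+$ \cite{CN}. Its power $m^8$ lies in $5A$. Its power $g:=m^5$ lies in $8C$, which has symbol $8|4+$. Since $C_\MM(m^8)=5\times HN$, the element $g$ lies in the factor $HN$. By Theorem \ref{anomaly}, $\o^\natural|_{\la g\ra}$ has order $4$.

So $\o^\natural|_{HN}$ has order $4$ and generates $H^3(HN)$, and restriction to $\la g\ra$ is injective. The last assertion follows from Corollary \ref{involutions} and the absence of odd torsion.
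\end{proof}

\begin{coro}\label{aut}
$H_3(Aut(HN),\ZZ)\cong\ZZ/4\oplus\ZZ/2$.
\end{coro}

\begin{proof}
The group $Aut(HN)=HN{:}2$ is a split extension, and $H^1(HN)=H^2(HN)=0$. The LHS spectral sequence gives
$$H^3(Aut(HN))\cong H^3(\ZZ/2)\oplus H^3(HN)^{\ZZ/2}.$$
The outer automorphism is induced by the subgroup $(Dih_{10}\times HN).2$ of $\MM$ \cite{Atlas}. It therefore fixes the generator $\o^\natural|_{HN}$.
\end{proof}

\appendix

\section{Facts about the cohomology of $A_5\wr2$}

Let $k=\FF_4$, and let $L$ be the natural module for $SL_2(4)\cong A_5$. We use the following standard facts:
\begin{itemize}
\item $H^1(A_5,L)$ and $H^1(A_5,\bar L)$ have dimension $1$ over $k$;
\item $L\otimes\bar L$ is the Steinberg module, which is irreducible and projective;
\item the groups $H_n(A_5,\ZZ)$ for $n=1,2,3$ are $0$, $\ZZ/2$ and $\ZZ/30$.
\end{itemize}
By Lemma \ref{model}, $E=L\boxtimes\bar L$ as a $kG_0$-module, and it is self-dual. We have $E\otimes_{\FF_2}k=E\oplus\bar E$, and $s$ interchanges the two summands.

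\begin{lem}\label{wreath}
$|H^3(G)_{(2)}|\le4$.
\end{lem}

\begin{proof}
By the K\"unneth formula, $H^1(G_0)=0$, and both $H^2(G_0)$ and $H^3(G_0)_{(2)}$ are regular $\FF_2\la s\ra$-modules. In total degree $3$, the $2$-primary LHS spectral sequence for $G_0\to G\to\la s\ra$ has two nonzero terms. They are $H^3(G_0)_{(2)}^{\,s}$ and $H^3(\la s\ra)$, each of order $2$.
\end{proof}

\begin{lem}\label{H2}
$|H^2(G,E^*)|=2$.
\end{lem}

\begin{proof}
The $kG$-module $E^*\otimes_{\FF_2}k$ is induced from the $kG_0$-module $L\boxtimes\bar L$. Since $H^0(A_5,L)=0$, Shapiro's lemma and the K\"unneth formula give
$$H^2(G,E^*)\otimes_{\FF_2} k\cong H^1(A,L)\otimes_k H^1(B,\bar L)\cong k.\qedhere$$
\end{proof}

\begin{lem}\label{H1}
$|H^1(G_0,V)^s|\le2$.
\end{lem}

\begin{proof}
Set $V':=V/V^{G_0}=\Alt(E)/\Alt(E)^{G_0}$. Since $G_0$ is perfect, $H^1(G_0,V)$ embeds in $H^1(G_0,V')$. Let $W$ be the quotient of $\Lambda_k^2E$ by its $G_0$-fixed line. Then
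$$V'\otimes_{\FF_2}k\cong W\oplus\bar W\oplus(E\otimes_k\bar E).$$
The last summand is the outer product of two Steinberg modules, so it is projective. The involution $s$ interchanges $W$ and $\bar W$. It thus suffices to show that $\dim_kH^1(G_0,W)\le1$.

Write $h^i(M)$ for $\dim_kH^i(G_0,M)$. By the long exact sequence, $h^1-h^0$ is subadditive on short exact sequences. The composition factors of $W$ are $\bar L\boxtimes k$, $k\boxtimes L$ and $k$, and on these $h^1-h^0$ takes the values $1$, $1$ and $-1$. Since $G_0$ is perfect, fixed vectors of $W$ lift to fixed vectors of $\Lambda^2_kE$, so $h^0(W)=0$. Hence $h^1(W)\le1$.
\end{proof}

\end{document}
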